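\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fan}{\mathbb{F}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ends}{ends}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\begin{document}
\title{Reconstructing Locally Connected Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space $X$ is \emph{reconstructible} if the homeomorphism classes of its subspaces $X\setminus\{x\}$ determine it. Gartside, Pitz and Suabedissen proved that a Hausdorff continuum is reconstructible when its weight is smaller than its cardinality.

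We show that the weight can be replaced by the first Betti number. We then prove, in ZFC, that the least weight of a non-reconstructible locally connected continuum is exactly $2^{\cont}$: every locally connected continuum of smaller weight is reconstructible, and there is one of weight and cardinality $2^{\cont}$ which is not.
\end{abstract}

\maketitle

\section{Introduction}

Kelly and Ulam conjectured that a finite graph on three or more vertices is determined by its vertex-deleted subgraphs. Pitz and Suabedissen \cite{PS} posed the corresponding problem for topological spaces. The \emph{cards} of a space $X$ are the subspaces $X\setminus\{x\}$, and its \emph{deck} $\mathcal D(X)$ is the set of their homeomorphism classes. The space is \emph{reconstructible} if $\mathcal D(Z)=\mathcal D(X)$ implies $Z\cong X$.

The Cantor set is not reconstructible, since it shares its deck with its only card \cite{PS}. The compact metrizable spaces which fail to be reconstructible are characterised in \cite{GPS2}, and they are all highly disconnected. For \emph{continua}, by which we mean compact connected Hausdorff spaces with more than one point, the main theorem of Gartside, Pitz and Suabedissen \cite[Theorem 4.12]{GPS} says that $X$ is reconstructible if its weight $w(X)$ is less than $|X|$. The proof extends Whyburn's count of local separating points \cite{Why} in order to find a card with a maximal finite compactification. The same paper treats ordered continua, cones, products and hereditarily indecomposable continua separately. It asks whether every continuum is reconstructible, and whether every continuum has such a card \cite[Question 5.3]{GPS}.

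Our first result weakens the hypothesis of this theorem. Let $b_1(X)$ be the rank of the \v Cech cohomology group $\check H^1(X;\Z)$, which is never larger than $w(X)$. Then \emph{every continuum with $b_1(X)<|X|$ is reconstructible} (Theorem~\ref{betti}).

Our main result determines exactly how large a locally connected continuum must be before any hypothesis is needed. Write $\cont=2^{\aleph_0}$.
\begin{itemize}
\item \emph{Every locally connected continuum of weight less than $2^{\cont}$ is reconstructible, and so is every locally connected continuum of countable tightness} (Theorem~\ref{positive}).
\item \emph{There is a locally connected, path-connected continuum of weight and cardinality $2^{\cont}$ which is not reconstructible} (Theorem~\ref{negative}).
\end{itemize}
Thus both parts of the question have a negative answer even for locally connected continua, and the size of our example is the least possible in that class. No additional set-theoretic axioms are used.

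Section~\ref{sec:ends} collects background and gives a criterion for non-reconstructibility. Section~\ref{sec:betti} deals with the Betti number. In Section~\ref{sec:positive} we count the ends of subcontinua and obtain the lower bound $2^{\cont}$. The example takes two steps. In Section~\ref{sec:block} we build a locally connected continuum in which infinitely many auxiliary points can be glued to every other point. In Section~\ref{sec:negative} we assemble copies of it so that these auxiliary points become interchangeable. Section~\ref{sec:examples} has applications and questions. Our reference for general topology is \cite{Eng}.

\section{Ends and identifications}\label{sec:ends}

We first recall the tools that prove a continuum reconstructible, and then describe the mechanism behind our counterexample.

\subsection{Background from continuum theory}
Put $I=[0,1]$. Subcontinua are allowed to be singletons. A continuous surjection is \emph{monotone} if its fibres are connected, and a map is \emph{light} if its fibres are totally disconnected. We use the following classical facts about compact Hausdorff spaces without further comment. Components coincide with quasi-components. Every continuum has at least two non-cut points. Every continuous map is a monotone map followed by a light one. Continuous images and finite unions of locally connected compact spaces are locally connected. Finally, an inverse limit of locally connected continua with monotone bonding maps is a locally connected continuum, and its projections are monotone \cite{Capel}.

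\subsection{Ends of closed sets}
Let $F$ be a non-empty closed subset of a compact Hausdorff space $X$. An \emph{$N$-splitting} of $F$ is an open set $U\supset F$ with a partition $U\setminus F=U_1\oplus\dots\oplus U_N$ into open sets whose closures all meet $F$. A splitting restricts to every smaller neighbourhood of $F$. Let $\Ends(F)$ be the supremum of the $N$ for which $F$ has an $N$-splitting. We call $F$ \emph{ordinary} in $X$ if $\Ends(F)\le2$. In particular, $X$ itself is ordinary.

By Magill's theorem \cite{Magill}, a point $x$ has an $N$-splitting if and only if $X\setminus\{x\}$ has an $N$-point compactification \cite[Lemma 3.3]{GPS}.

\begin{thm}[{\cite[3.11, 4.8 and 4.11]{GPS}}]\label{known}
A compact Hausdorff space with a point $x$ such that $\Ends(x)$ is finite is reconstructible. In a continuum $X$, all but at most $w(X)$ points are ordinary. \qed
\end{thm}

\subsection{Null identifications}
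Let $Y$ be compact Hausdorff and $A\subset Y$. A function $\pi\colon A\to Y\setminus A$ is \emph{null} if, for every continuous $f\colon Y\to\R$ and every $\epsilon>0$, only finitely many $a\in A$ satisfy $|f(a)-f(\pi a)|\ge\epsilon$. The functions $f$ with this property form a closed subalgebra containing the constants, so it suffices to test a family which separates points.

We call the elements of $A$ \emph{tips}. A \emph{variant} of $\pi$ is a function $A\to Y\setminus A$ which differs from $\pi$ at only finitely many tips. Variants and restrictions of null functions are null.

Let $Y/\pi$ be the quotient which identifies each tip with its image. If $\pi$ is null, then $Y/\pi$ is Hausdorff. Indeed, the union $E$ of the diagonal, the graph of $\pi$ and its inverse is closed in $Y^2$, and hence so is the equivalence relation $E\circ E$.

The idea of the next lemma, to detach an end and reattach it elsewhere, is used with sequences of clopen sets in \cite[\S3]{GPS2}.

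\begin{lem}\label{criterion}
Let $Y$ be a continuum and let $\pi\colon A\to Y\setminus A$ be null, with $Y\setminus A$ infinite. Suppose that $G\subset A$ satisfies $\pi(G)=Y\setminus A$, and that
\begin{enumerate}[\rm(a)]
\item for all $a,a'\in G$, some homeomorphism of $(Y,A)$ takes $a$ to $a'$ and commutes with $\pi$ at every tip other than $a$;
\item every variant of $\pi$ is conjugate to $\pi$ by a homeomorphism of $(Y,A)$.
\end{enumerate}
Then the continuum $X=Y/\pi$ is not reconstructible.
\end{lem}

\begin{proof}
For $a\in G$ let $X_a$ be the quotient of $Y$ by the restriction of $\pi$ to $A\setminus\{a\}$. Fix $a\in G$ and put $Z=X_a\setminus\{a\}$. Since $X_a$ is a continuum, $Z$ is not compact. We name the points of both $X$ and $Z$ by the points of $Y\setminus A$.

Let $x\in Y\setminus A$, say $x=\pi(a')$ with $a'\in G$. Then $X\setminus\{x\}\cong X_{a'}\setminus\{a',x\}$, which is homeomorphic to a card of $Z$ by (a). Conversely, let $\rho$ send $a$ to $x$ and agree with $\pi$ elsewhere. Then $Z\setminus\{x\}\cong(Y/\rho)\setminus\{x\}$, which is homeomorphic to a card of $X$ by (b). So $\mathcal D(Z)=\mathcal D(X)$.
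\end{proof}

\section{Replacing weight by the first Betti number}\label{sec:betti}

Recall that $\check H^1(X;\Z)$ is the group of continuous maps from $X$ to the circle, modulo those which lift to $\R$. It is torsion-free, so it has at most $b_1(X)+\aleph_0$ elements. The classes are open in the uniform metric, whence $b_1(X)\le w(X)$.

Let $X$ be a continuum and let $S\subset X$ be finite and non-empty. Consider a compactification of $X\setminus S$ which replaces each point of $S$ by finitely many points. Each of its components meets the remainder, as otherwise $X$ would have a non-empty clopen subset missing $S$. So there are finitely many components, and they are clopen and non-degenerate.

For every point $x$ which is not ordinary, fix a compactification $X_x$ of $X\setminus\{x\}$ with remainder $\{x^1,x^2,x^3\}$. Choose continuous $f_{x,i}\colon X_x\to\R$ with $f_{x,i}(x^j)=\delta_{ij}$. Reducing $f_{x,i}$ modulo $1$ gives a map $X\to\R/\Z$, with class $c_{x,i}\in\check H^1(X;\Z)$.

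Call $x^i$ \emph{pendant} if its component $L$ in $X_x$ contains no other point of the remainder. In that case $x$ is a cut point of $X$, and we choose a non-cut point $d_{x,i}\ne x^i$ of $L$. This is also a non-cut point of $X$, because the images of $L\setminus\{d_{x,i}\}$ and of the other components are connected and contain $x$. The \emph{label} of $x$ lists the three classes $c_{x,i}$, the indices $i$ for which $x^i$ is pendant, and the corresponding points $d_{x,i}$.

\begin{lem}\label{labels}
At most seven points have the same label.
\end{lem}

\begin{proof}
Let $S$ consist of $n\ge1$ points with the same label. Let $\tilde X$ be the compactification of $X\setminus S$ which agrees with $X_x$ near each $x\in S$. Write $R$ for its remainder and $m$ for the number of its components.

Take $k\colon R\to\Z$ with $\sum_{x\in S}k(x^i)=0$ for $i=1,2,3$, and regard $f=\sum k(x^i)f_{x,i}$ as a function on $\tilde X$. Since $\sum k(x^i)c_{x,i}=0$, there is a continuous $g\colon X\to\R$ such that $f-g$ is integer-valued. Thus $f-g$ is constant on the components of $\tilde X$. Its value at $x^i$ is $k(x^i)$ plus a number which depends only on $x$.

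So $k$ is the sum of a function constant on components and a function constant on the triples $\{x^1,x^2,x^3\}$. Such sums form a subspace of $\R^R$ of dimension at most $m+n-1$, whereas the functions $k$ span a subspace of dimension $3n-3$. Hence $m\ge2n-2$.

A component which contains only one point $x^i$ of $R$ is also a component of $X_x$, so it contains $d_{x,i}$. The label lists at most three such points, so there are at most three such components. Therefore $3n\ge2m-3\ge4n-7$.
\end{proof}

\begin{thm}\label{betti}
A continuum $X$ with $b_1(X)<|X|$ has $|X|$ ordinary points, and is reconstructible.
\end{thm}

\begin{proof}
Let $O$ be the set of ordinary points and put $\kappa=b_1(X)+|O|+\aleph_0$. The label of a non-cut point outside $O$ involves only cohomology classes. By Lemma~\ref{labels}, there are at most $\kappa$ non-cut points. Hence there are at most $\kappa$ labels altogether, and $|X|\le\kappa$ by the same lemma. As $X$ is uncountable, $|O|=|X|$. Now apply Theorem~\ref{known}.
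\end{proof}

\section{Small locally connected continua are reconstructible}\label{sec:positive}

We search for an ordinary point by descending through ordinary subcontinua. Limit steps are possible in every continuum. Local connectedness makes the first $\cont$ successor steps possible.

\subsection{Ordinary subcontinua}

\begin{lem}\label{chain}
In a continuum, the intersection $F$ of a decreasing transfinite sequence of ordinary closed sets $F_\alpha$ is ordinary.
\end{lem}

\begin{proof}
Suppose that $U\setminus F=U_1\oplus U_2\oplus U_3$ is a splitting. We may assume that the sequence has limit length and lies in $U$. For each $\alpha$, one of the sets $\overline{U_i\setminus F_\alpha}$ misses $F_\alpha$. Passing to a cofinal subsequence, we may assume that $i=1$ always works.

Then $U_1\cap F_\alpha$ is open, and it is non-empty because $\overline{U_1}$ meets $F$. Choose $\beta>\alpha$ such that the open set $W=(U_1\cap F_\alpha)\setminus F_\beta$ is non-empty. Its closure lies in $F_\alpha\cap(U_1\cup F)$ and misses $F_\beta$. So $W$ is a non-trivial clopen set, a contradiction.
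\end{proof}

\begin{lem}\label{fibres}
Let $F$ be an ordinary subcontinuum of a continuum $X$, and let $f$ be a monotone map of $F$ onto a continuum $M$. Then all but at most $w(M)$ fibres of $f$ are ordinary in $X$.
\end{lem}

\begin{proof}
A splitting of a fibre in $F$ can be restricted to a saturated neighbourhood. Its pieces are then saturated, since $f$ is monotone, and they project to a splitting in $M$. By Theorem~\ref{known}, all but at most $w(M)$ fibres are ordinary in $F$.

Suppose that three fibres $F_1,F_2,F_3$ are ordinary in $F$ but not in $X$. Take a $3$-splitting of $F_j$ in $X$. One of its pieces, $W_j$, satisfies $\overline{W_j\cap F}\cap F_j=\emptyset$. Choose open sets $V_j\supset F_j$ with disjoint closures, such that $\overline{V_j}$ lies in the neighbourhood being split and misses $W_j\cap F$. The sets $W_j\cap\partial V_j$ are compact and miss $F$, so the complement $U$ of their union is an open neighbourhood of $F$. The three sets $W_j\cap V_j$ are disjoint and clopen in $U\setminus F$, and their closures meet $F$. This contradicts $\Ends(F)\le2$.
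\end{proof}

A \emph{$G_\kappa$-set} is an intersection of at most $\kappa$ open sets. The weight estimate in the next proof goes back to Marde\v si\'c \cite{Mar}.

\begin{lem}\label{step}
Let $X$ be a locally connected continuum, $\kappa$ an infinite cardinal, $F$ an ordinary $G_\kappa$-subcontinuum, and $g\colon X\to I$ continuous and not constant on $F$. For all but at most $\kappa$ values $t\in g(F)$, every component of $F\cap g^{-1}(t)$ is an ordinary $G_\kappa$-set.
\end{lem}

\begin{proof}
Choose a continuous $\psi\colon X\to I^\kappa$ with $F=\psi^{-1}(0)$. Factor $(\psi,g)$ as a monotone map $f\colon X\to M$ followed by a light map $l\colon M\to I^\kappa\times I$. Then $M$ is locally connected. Fix a base of size $\kappa$ for $I^\kappa\times I$. For basic sets $U,V$ with $\overline U\subset V$, the components of $l^{-1}(V)$ are open, so only finitely many of them meet $l^{-1}(\overline U)$. Since $l$ is light, the components obtained in this way form a base of $M$. Thus $w(M)\le\kappa$.

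The components of the sets $F\cap g^{-1}(t)$ are exactly the fibres of $f$ which meet $F$. So they are $G_\kappa$-sets, and Lemma~\ref{fibres} applies to $f\colon F\to f(F)$.
\end{proof}

\subsection{The reconstruction result}
We combine these lemmas with two standard devices, the \v Cech--Posp\'\i\v sil tree and Arhangel'ski\u\i's free sequences.

\begin{thm}\label{positive}
A locally connected continuum which has weight less than $2^{\cont}$, or countable tightness, has an ordinary point and is reconstructible.
\end{thm}

\begin{proof}
Let $X$ be a locally connected continuum without ordinary points. We claim that every ordinary $G_\delta$-subcontinuum $F$ has weight at least $2^{\cont}$.

No ordinary subcontinuum is a singleton. So by Lemma~\ref{step}, for infinite $\kappa<\cont$, every ordinary $G_\kappa$-subcontinuum contains two disjoint ones. Using Lemma~\ref{chain} at limits, we obtain a full binary tree of height $\cont$ of ordinary subcontinua of $F$, whose members at level $\alpha$ are $G_{|\alpha|+\aleph_0}$-sets. The intersections along its branches are non-empty and disjoint, so $|F|\ge2^{\cont}$. Lemma~\ref{fibres}, applied to the identity of $F$, gives $|F|\le w(F)$. This proves the claim, and in particular $w(X)\ge2^{\cont}$.

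Next we choose decreasing ordinary $G_\delta$-subcontinua $F_\alpha$ and points $x_\alpha\in F_{\alpha+1}$ for $\alpha<\omega_1$. Put $F_0=X$ and take intersections at limits. The closure $S_\alpha$ of $\{x_\xi:\xi<\alpha\}$ has weight at most $\cont$, so it does not contain $F_\alpha$. Hence some continuous $g\colon X\to I$ vanishes on $S_\alpha$ and is not constant on $F_\alpha$. Lemma~\ref{step} provides $F_{\alpha+1}\subset F_\alpha\setminus S_\alpha$. A cluster point of the net $(x_\alpha)$ lies in every $F_\alpha$, and therefore in no $S_\alpha$. So $X$ has uncountable tightness.

Reconstructibility now follows from Theorem~\ref{known}.
\end{proof}

\section{A locally connected building block}\label{sec:block}

We construct a locally connected continuum $C$ with a null function which sends infinitely many tips to every point that is not a tip. We also show that all tips lie in isomorphic closed sets, along which cones over $C$ can later be glued.

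\subsection{A fan and its thickening}
A \emph{word} is a sequence $\sigma=((r_\xi,n_\xi))_{\xi<\beta}$ in $(0,1]\times\N$, indexed by an ordinal, in which the $r_\xi$ strictly decrease. Words are countable, so there are $\cont$ of them. Put $\ell(\sigma)=\inf r_\xi$ and $\ell(\emptyset)=1$. Let $V$ be the set of words of successor length, and let $v^-$ be $v\in V$ without its last term. We write $v\subseteq\sigma$ if $v$ is an initial segment of $\sigma$. This is a version of Kurepa's tree of well-ordered sets of reals. The sets $\{v\in V:v\subseteq\sigma\}$ are the downward closed chains of $V$, and they form a closed subset of $2^V$, as in Todor\v cevi\'c's path spaces \cite{Tod}.

For $0\le h\le\ell(\sigma)$, let $[h,\sigma]$ be the point $(h,x)\in I\times I^V$ with $x_v=h$ for $v\subseteq\sigma$ and $x_v=0$ otherwise. These points form a fan $\Fan$ with vertex $0$. Its tips are the points $a_v=[\ell(v),v]$ for $v\in V$, and we put
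\[
\pi(a_v)=\begin{cases}0&\text{if $v$ is a one-term word $(1/k,0)$, $k=1,2,\dots$,}\\
[\ell(v),v^-]&\text{otherwise.}\end{cases}
\]
No $\pi(a_v)$ is a tip. The coordinate $x_v$ separates no tip other than $a_v$ from its image. The coordinate $h$ separates only the exceptional tips from their images, by $1/k$. So $\pi$ is null.

If $[h,\sigma]$ is neither a tip nor the vertex, then $\sigma^\frown(h,n)$ is a word for every $n$. Hence every point of $\Fan$ which is not a tip equals $\pi(a_v)$ for infinitely many pairwise incomparable $v$.

Given a set $\Sigma$ and an injection $j\colon V\to\Sigma$, let $N_j$ be the set of all $(t,h,x)\in I^\Sigma\times I\times I^V$ for which there is a word $\sigma$ with $h\le\ell(\sigma)$ and
\[
x_v=0\ \text{ if }v\not\subseteq\sigma,\qquad
x_v\le h\ \text{ and }\ t_{j(v)}(h-x_v)=0\ \text{ if }v\subseteq\sigma.
\]
The slice of $N_j$ at $t=\one$ is $\Fan$. We remain in $N_j$ if we decrease $t$, change a positive coordinate of $t$, or multiply $(h,x)$ by a number in $I$.

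\begin{lem}\label{sheet}
$N_j$ is a locally connected continuum.
\end{lem}

\begin{proof}
It is compact, being the projection of a closed subset of $I^\Sigma\times I\times I^V\times2^V$, and it is star-shaped. For finite $S\subset V$, forget the coordinates $x_v$ and $t_{j(v)}$ with $v\notin S$. The image of $N_j$ is a finite union of compact convex sets. The fibres are connected: first lower the forgotten $t_{j(v)}$ to zero, and then the forgotten $x_v$. So $N_j$ is an inverse limit of locally connected continua with monotone bonding maps.
\end{proof}

\subsection{The recursion}
We work in cubes $I^\Gamma$ whose coordinates are partitioned into \emph{blocks}. Write $z_B$ for the restriction of $z$ to a set $B$ of coordinates, and extend partial functions by zero. Let $\supp z$ be the set of blocks $B$ with $z_B\ne0$. For $t\in I^{\supp z}$ define $t\cdot z$ by $(t\cdot z)_B=t_Bz_B$, and write $z'\le z$ if $z'$ has this form. This is a closed partial order. In a compact subset of $I^\Gamma$, every point therefore lies below a maximal one.

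Let $\lambda=\cont^+$. We define increasing sets $\Gamma_\alpha$ and $C_\alpha\subset I^{\Gamma_\alpha}$ for $\alpha\le\lambda$, and write $z|\alpha$ for $z_{\Gamma_\alpha}$. Start with $\Gamma_0=\emptyset$ and $C_0=\{0\}$.

At a limit $\alpha$, let $\Gamma_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$, and let $C_\alpha$ consist of all $z$ with $z|\beta\in C_\beta$ for every $\beta<\alpha$. If $\alpha<\lambda$, call $u\in C_\alpha\setminus\bigcup_{\beta<\alpha}C_\beta$ \emph{terminal at $\alpha$} if it is maximal in $C_\alpha$ and $|\supp u|=\cont$.

The set $C_{\alpha+1}$ is the union of $C_\alpha$ and the following \emph{sheets of stage $\alpha$}. Each sheet has a \emph{base} $u\in C_\alpha$ and its own set of new coordinates, occupied by $y$.
\begin{itemize}
\item For every $u$ terminal at $\alpha$ and every injection $j\colon V\to\supp u$, add the \emph{fan sheet} $\{t\cdot u+y:(t,y)\in N_j\}$. Its new coordinates form a single block. The points $u+y$ with $y\in\Fan$, including $u$, are declared \emph{settled}. The points $u+a_v$ are tips, and $\pi(u+a_v)=u+\pi(a_v)$.
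\item For every $u\in C_\alpha$ which is neither settled nor a tip, add the \emph{cube sheet} $\{t\cdot u+y:t\in I^{\supp u},\ y\in I^{\cont}\}$. Each new coordinate is a block. The point $u+\one$ is a tip, and $\pi(u+\one)=u$.
\end{itemize}
Put $C=C_\lambda$. By induction, each $C_\alpha$ is downward closed. Say that $z$ \emph{uses} a sheet if it does not vanish on the new coordinates of that sheet. A point $z$ uses at most one sheet of each stage $\alpha$, and then $z|\alpha$ lies below the base of that sheet.

\begin{lem}\label{termination}
$C$ is a locally connected continuum, $C=\bigcup_{\alpha<\lambda}C_\alpha$, $|C|\le2^{\cont}$, and $\pi$ is null.
\end{lem}

\begin{proof}
The set $C_{\alpha+1}$ is the inverse limit of the unions of $C_\alpha$ with finitely many sheets. The bonding maps are monotone, as are the projections $C_\alpha\to C_\beta$, because the forgotten blocks can be scaled to zero. By induction and Lemma~\ref{sheet}, $C$ is a locally connected continuum. A tip and its image differ only in the new coordinates of their own sheet, so $\pi$ is null. Induction also gives $|C_\alpha|\le(2^{\cont})^{\cont}=2^{\cont}$ for $\alpha<\lambda$. It remains to prove that no point uses sheets of unboundedly many stages.

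Let $u$ be terminal at $\delta$. We first show that every $z$ with $z|\delta=u$ is a settled point of $C_{\delta+1}$. Since $u$ is maximal in $C_\delta$, a sheet of stage $\delta$ used by $z$ is a fan sheet based at $u$, and $z|(\delta+1)$ is settled. Suppose that $\beta>\delta$ is least such that some such $z$ uses a sheet of stage $\beta$, with base $u'$. Then $u'|\delta\ge u$, so $u'|\delta=u$, and $u'$ is a settled point of $C_{\delta+1}$. But no sheet of stage $\beta$ has such a base.

Now suppose that $z\in C$ uses unboundedly many stages. We may take $z$ maximal in $C$. For a closed unbounded set of $\delta<\lambda$, the stages used by $z|\delta$ are cofinal in $\delta$, and $|\supp(z|\delta)|=\cont$. By the previous paragraph $z|\delta$ is not terminal, so there is $z^\delta\in C_\delta$ with $z^\delta>z|\delta$. Choose a stage $\gamma<\delta$ used by $z$ such that $z^\delta|\gamma\ne z|\gamma$. By the Pressing Down Lemma, the same $\gamma$ works for unboundedly many $\delta$.

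These $z^\delta$ use the same sheet of stage $\gamma$ as $z$. If $u$ is its base, the points $z^\delta|\gamma$ lie in $\{z':z'\le u\}\setminus\{z|\gamma\}$, which is a union of at most $\cont$ compact sets. One of these sets contains $z^\delta|\gamma$ for unboundedly many $\delta$. A cluster point $z^*$ of the corresponding net $(z^\delta)$ satisfies $z^*\ge z$ and $z^*|\gamma\ne z|\gamma$. This contradicts the maximality of $z$.
\end{proof}

\subsection{All tips look alike}
Let $a$ be a tip belonging to a sheet of stage $\delta$. Let $B$ be the new block of this sheet if it is a fan sheet, and its first new block if it is a cube sheet. Put
\[
K_a=\{z\in C:z_B=a_B\}.
\]
No $u\in C$ has $u_B=s\,a_B$ with $s>1$; in a fan sheet this is because $x_v\le\ell(v)$. So $K_a$ is upward closed in $C$. Consequently, a sheet of stage greater than $\delta$ meets $K_a$ if and only if its base $u$ lies in $K_a$. The intersection then consists of the points $t\cdot u+y$ of the sheet with $t_B=1$. In particular, $\pi$ maps every tip of $K_a$ other than $a$ into $K_a$.

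\begin{lem}\label{alike}
For any tips $a,a'$ there is a homeomorphism $K_a\to K_{a'}$ which takes $a$ to $a'$, maps the tips onto the tips, and commutes with $\pi$ at every tip other than $a$.
\end{lem}

\begin{proof}
Let $\delta'$ and $B'$ correspond to $a'$. The set $K_a\cap C_{\delta+1}$ is the cube $\{t\cdot a:t_B=1\}$, and its points other than $a$ are neither settled nor tips. Both $\supp a$ and $\supp a'$ have size $\cont$. A bijection between them which takes $B$ to $B'$ identifies this cube with $K_{a'}\cap C_{\delta'+1}$.

By recursion on $\xi\le\lambda$, we extend this identification to
\[
K_a\cap C_{\delta+1+\xi}\longrightarrow K_{a'}\cap C_{\delta'+1+\xi}
\]
by renaming new coordinates. The extensions act block by block, so they are homeomorphisms which respect supports and $\le$. At a limit, the extension is determined by the earlier ones. It preserves terminal points, since maximality in $K_a\cap C_\alpha$ is the same as maximality in $C_\alpha$. At a successor, corresponding bases carry the same kind of sheets. We match their cube sheets, and we match their fan sheets by composing $j$ with the bijection between the supports of the bases. This respects settled points, tips and $\pi$.
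\end{proof}

For a compact space $D$, let $\cone(D)=(I\times D)/(\{0\}\times D)$. We write its points as $\langle s,z\rangle$ and identify $z$ with $\langle1,z\rangle$.

\begin{lem}\label{retraction}
For each tip $a$ there are continuous maps $p_a\colon C\to I$ and $\phi_a\colon\{p_a>0\}\to K_a$, with $p_a(0)=0$ and $p_a^{-1}(1)=K_a$, such that:
\begin{enumerate}[\rm(a)]
\item $P_a\langle s,z\rangle=\langle s\,p_a(z),\phi_a(z)\rangle$ defines a monotone retraction of $\cone(C)$ onto $\cone(K_a)$, where the value is the apex if $p_a(z)=0$;
\item $P_a(b)=P_a(\pi b)$ for every tip $b\notin K_a$;
\item every point which is not a tip equals $\pi(a)$ for infinitely many tips $a$ whose sets $\{p_a>0\}$ are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
Keep the notation $\delta,B$ and put $a^-=a-a_B$. Let $\Delta$ be the set of new coordinates of the sheets based in $K_a$. A point with $z_B\ne0$ has the form
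\[
z=t\cdot a^-+z_B+z_\Delta+z',
\]
where $z'$ involves only sheets of stage greater than $\delta$ based outside $K_a$. If $z\in K_a$, then $z'=0$. We claim that
\begin{equation}\label{raise}
t\cdot a^-+a_B+z_\Delta\in K_a,\quad\text{and $z_B$ is a multiple of $a_B$ if $z_\Delta\ne0$.}
\end{equation}
This is clear if $z_\Delta=0$. Suppose that $z$ uses a sheet of stage $\beta$ with base $u\in K_a$. Then $z|(\beta+1)=\tau\cdot u+y$ with $\tau_B>0$, and we remain in the sheet on raising $\tau_B$ to $1$. The resulting point is $t\cdot a^-+a_B+z_\Delta|(\beta+1)$. Taking the largest such $\beta$, or passing to the limit, proves \eqref{raise}.

\emph{The maps.} We define $p=p_a$ and a vector $f\in I^{\supp a^-}$, both as functions of $z_B$. For a cube sheet, let $p(z)=z_B$ and $f=\one$.

For a fan sheet with injection $j$, write $a_B=a_v$ and $z_B=(h,x)$. Choose positive numbers $c_{v'}$ with sum $1$, indexed by the countably many $v'\in V$ with $v'\subseteq v$. Put
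\[
p(z)=\frac{x_v}{\ell(v)^2}\sum_{v'\subseteq v}c_{v'}x_{v'},\qquad
f_{j(v')}=\frac{\max\{h-\ell(v'),0\}}{\ell(v)-\ell(v')}\quad\text{for }v'\supsetneq v,
\]
and let all other coordinates of $f$ equal $1$. We use $f$ only where $p>0$, and there $h\le\ell(v)$. If $p(z)=1$, then $x_{v'}=h=\ell(v)$ for all $v'\subseteq v$, which forces $z_B=a_v$.

In both cases $p(0)=0$, $p^{-1}(1)=K_a$, and $f=\one$ on $K_a$. With $\wedge$ denoting the coordinatewise minimum, put
\[
\phi_a(z)=(t\wedge f)\cdot a^-+a_B+z_\Delta.
\]
This lies in $K_a$ by \eqref{raise} and downward closure. So $P_a$ is a continuous retraction.

\emph{Proof of (a).} The fibre over the apex is a union of segments through the apex. For $c>0$ and $k=t^*\cdot a^-+a_B+k_\Delta\in K_a$, the fibre over $\langle c,k\rangle$ is homeomorphic to
\[
D=\{z:p(z)\ge c,\ \phi_a(z)=k\}.
\]
We join any $z\in D$ to $k$ within $D$. First scale $z'$ to zero and lower $t$ to $t^*=t\wedge f$. We arrive at $t^*\cdot a^-+z_B+k_\Delta$.

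If $z_B$ is a multiple of $a_B$, the straight segment from this point to $k$ lies below $k$, and hence in $C$. Neither $p$ nor $f$ decreases along it, so it lies in $D$.

Otherwise $a$ belongs to a fan sheet, and $k_\Delta=0$ by \eqref{raise}. Let $\sigma\supseteq v$ be a word witnessing $(t^*,h,x)\in N_j$. If $v\subsetneq v'\subseteq\sigma$, then $h\le\ell(v')$, so $t^*_{j(v')}\le f_{j(v')}=0$. We may therefore lower all these $x_{v'}$ to zero, without changing $p$ or $f$. Now $v$ is a witnessing word, and the straight segment from $(h,x)$ to $a_v$ stays in the slice of $N_j$ at $t^*$. Again neither $p$ nor $f$ decreases along it.

\emph{Proof of (b).} If $b$ belongs to a sheet of stage greater than $\delta$, that sheet is based outside $K_a$, and $P_a$ ignores its new coordinates. If $b$ belongs to a sheet of stage at most $\delta$ other than that of $a$, then $p(b)=p(\pi b)=0$. There remain the tips $b=a^-+a_{v'}$, $v'\ne v$, of the fan sheet of $a$. If $v\subsetneq v'$, then $b$ and $\pi b$ differ only in $x_{v'}$, which $P_a$ ignores. Otherwise both have $x_v=0$.

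\emph{Proof of (c).} A settled point which is not a tip is the image of infinitely many tips of one fan sheet with pairwise incomparable words $v$. The corresponding sets $\{x_v>0\}$ are disjoint. By Lemma~\ref{termination}, any other point $u$ which is not a tip is the base of a cube sheet at every sufficiently late stage. No point $z$ uses two of these sheets, since using the one of stage $\beta$ forces $z|\beta\le u$.
\end{proof}

\section{A non-reconstructible locally connected continuum}\label{sec:negative}

We now produce the homeomorphisms required by Lemma~\ref{criterion}. Adding them creates new points, which need new tips, which in turn need new homeomorphisms. A radial structure will ensure that this process is complete after $\omega_1$ steps.

Fix a cardinal $\theta\ge2^{\cont}$ with $\theta^{\aleph_0}=\theta$; the main case is $\theta=2^{\cont}$. Fix also a tip $a^*$ of $C$, and put $K=K_{a^*}$.

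\subsection{Marked stars}
A \emph{star} is a locally connected continuum $Y$ with a continuous action of the multiplicative monoid $I$, such that $0Y$ is a single point $o$ and every $s>0$ acts injectively. Put $\norm y=\min\{s:y\in sY\}$, and call the points of norm $1$ \emph{outer}. Every $y\ne o$ equals $\norm y\,w$ for a unique outer point $w$, and $Iw$ is the \emph{ray} of $w$. Equivariant maps do not increase norms, so the norm of an equivariant retract agrees with that of the whole star.

A \emph{descent} is a monotone equivariant retraction $r$ of a star such that $\norm{ry}<\norm y$ whenever $ry\ne y$. A \emph{marked star} is a star $Y$ with a null function $\pi\colon A\to Y\setminus A$ whose tips are outer. A \emph{port} for $\pi$ is a pair $(\iota,P)$ such that:
\begin{itemize}
\item $\iota\colon\cone(K)\to Y$ is an equivariant embedding, $\iota^{-1}(A)$ is the set of tips of $K$, and $\iota$ commutes with $\pi$ at every tip other than $a^*$;
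\item $P$ is a descent of $Y$ onto the range of $\iota$, and $P(b)=P(\pi b)$ for every tip $b\notin\iota(K)$.
\end{itemize}
The \emph{support} of the port is $Y\setminus P^{-1}(o)$. A tip is \emph{good} if it equals $\iota(a^*)$ for some port. A point $x$ is \emph{served} if $x=\pi\iota(a^*)$ for infinitely many ports with pairwise disjoint supports. A marked star is \emph{complete} if every outer point is a tip or is served. By Lemmas~\ref{alike} and~\ref{retraction}, $\cone(C)$ is complete and all its tips are good. Moreover, this is witnessed by ports whose supports miss the ray of $0\in C$.

A port for $\pi$ is also a port for a variant $\rho$, provided that its support contains neither $b$ nor $\rho b$ whenever $\rho b\ne\pi b$. Hence \emph{$\pi$ and its variants serve the same points}. A \emph{symmetry} is an equivariant homeomorphism $g$ of $(Y,A)$ such that $g\pi g^{-1}$ is a variant of $\pi$. It follows that symmetries preserve served points.

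A marked star $(Y',A',\pi')$, together with a descent $r$ of $Y'$ onto $Y$, is an \emph{extension} of $(Y,A,\pi)$ if
\[
A'\cap Y=A,\qquad\pi'|_A=\pi,\qquad r\pi'=r\ \text{ on }A'\setminus A.
\]
Extensions compose. If $(\iota,P)$ is a port of $Y$, then $(\iota,Pr)$ is a port of $Y'$. So good tips stay good and served points stay served. A symmetry $g'$ of $Y'$ \emph{extends} a symmetry $g$ of $Y$ if $g'|_Y=g$, $rg'=gr$, and $g'$ commutes with $\pi'$ on $A'\setminus A$.

\subsection{Gluing stars}
Suppose that each vertex $v$ of a rooted graph-theoretic tree carries a star $Y_v$. For each $v$ other than the root, suppose we are given a monotone equivariant retraction of $Y_v$, and an equivariant identification of its range with a ray or an equivariant retract of the star at the parent of $v$.

Rays and equivariant retracts contain $y$ whenever they contain some $sy$ with $s>0$. So for every finite subtree $S$ containing the root, the identifications produce a star $Y_S$. The given maps induce monotone equivariant retractions $Y_{S'}\to Y_S$ for $S\subset S'$. The inverse limit is a star containing every $Y_S$ as a retract, and we call it the \emph{amalgam}.

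For a thread $(y_S)$, let $v_S$ be the vertex nearest the root with $y_S\in Y_{v_S}$. If $S\subset S'$, then $v_S$ lies between the root and $v_{S'}$. So the thread is determined by its countably many terms along a single branch. Hence the amalgam has size at most $\theta$ if the tree and all $Y_v$ do. If every other vertex is adjacent to the root, the amalgam is just the union of the $Y_v$.

Suppose also that the $Y_v$ are marked and that no tip has its image identified with a tip. Suppose that each of the given retractions identifies every tip outside its range with the image of that tip. Then these tips, together with those of the root, carry a null function on the amalgam. Indeed, a real function which factors through $Y_S$ can separate a tip from its image only if that tip lies in $Y_S$.

Let $R$ be a set of outer points of a marked star $Y$, none of them a tip. For every $w\in R$, glue a copy of $\cone(C)$ to $Y$ by identifying the ray of $0\in C$ with the ray of $w$, using the retraction $\langle s,z\rangle\mapsto\langle s,0\rangle$. Call the resulting marked star $Y^R$.

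\begin{lem}\label{completion}
In $Y^R$, every point of $R$ and every outer point outside $Y$ is a tip or is served. Each symmetry of $Y$ preserving $R$ induces a symmetry of $Y^R$ which commutes with the retraction onto $Y$, and with $\pi$ at the new tips. If $Y$ is an extension of $Y_0$ and $R\cap Y_0=\emptyset$, then $Y^R$ is an extension of $Y_0$.
\end{lem}

\begin{proof}
A port of an attached cone whose support misses the attaching ray becomes a port of $Y^R$ if we send everything outside that cone to $o$. The fibre over $o$ is connected because it is invariant under $I$. This proves the first statement. For the second, permute the attached cones. For the third, let $r\colon Y\to Y_0$ be the given descent. A point $\langle s,z\rangle$, $s>0$, of the cone attached at $w$ is sent to $s\,r(w)$, whose norm is less than $s$.
\end{proof}

\begin{lem}\label{inner}
Every complete marked star $Y$ of size at most $\theta$ has a complete extension of size at most $\theta$ in which every point of $Y\setminus A$ is the image of a good tip, and to which every symmetry of $Y$ extends.
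\end{lem}

\begin{proof}
Let $D=\cone(I)$, without tips. The map $\langle s,q\rangle\mapsto\langle sq,1\rangle$ is a descent of $D$ onto the ray $J$ of $\langle1,1\rangle$. So $D^R$ is an extension of $J$, where $R=\{\langle1,q\rangle:0\le q<1\}$. For $q<1$, obtain $D_q$ from $D^R$ by choosing one tip in the cone attached at $\langle1,q\rangle$ and changing its image to $\langle q,1\rangle$. Then $D_q$ is still an extension of $J$.

For every outer $w\in Y$ and every $q<1$, glue a copy of $D_q$ to $Y$ by identifying $J$ with the ray of $w$. The amalgam is an extension of $Y$. As in Lemma~\ref{completion}, the ports of the copies of $\cone(C)$ extend by the value $o$. In each copy at most one tip has been redirected. So the new outer points are tips or are served, and each redirected tip is good, with image $qw$. This takes care of all points of $Y$ of norm less than $1$; the outer points of $Y\setminus A$ were served already. Symmetries extend by permuting the copies of each $D_q$.
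\end{proof}

\subsection{Adding symmetries}
The next construction is modelled on the trees of spaces associated with free products and HNN extensions; compare \cite{Serre}.

\begin{lem}\label{symmetries}
Let $(Y,A,\pi)$ be a complete marked star and $\mathcal G$ a set of symmetries, with $|Y|,|\mathcal G|\le\theta$. There is a complete extension $(Y',A',\pi')$ of size at most $\theta$, to which all members of $\mathcal G$ extend, such that:
\begin{enumerate}[\rm(a)]
\item for all good tips $a,a'$ of $Y$, some symmetry of $Y'$ takes $a$ to $a'$ and commutes with $\pi'$ at every tip other than $a$;
\item every variant of $\pi$, extended by $\pi'$ on $A'\setminus A$, is conjugate to $\pi'$ by a symmetry of $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{socket} is a triple $d=(\rho_d,\iota_d,P_d)$ in which $\rho_d$ is a variant of $\pi$. There are two kinds: either $(\iota_d,P_d)$ is a port for $\rho_d$, or $\iota_d$ is the inclusion of $\{o\}$ and $P_d$ is constant. A symmetry $g$ acts on sockets by $gd=(g\rho_dg^{-1},g\iota_d,gP_dg^{-1})$. Choose a set of at most $\theta$ sockets, invariant under the group generated by $\mathcal G$. Let it contain all sockets of the second kind and, for each good tip $a$, a socket with $\rho_d=\pi$ and $\iota_d(a^*)=a$.

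A \emph{letter} is an ordered pair $(d,d')$ of distinct chosen sockets of the same kind. Let $\Phi$ be the free group generated by the letters, with $(d',d)$ as the inverse of $(d,d')$. Place a copy $Y_v=\{v\}\times Y$ at each vertex $v$ of its Cayley tree, and identify
\[
(v,\iota_d(k))\quad\text{with}\quad(v(d,d'),\iota_{d'}(k))
\]
for all $v$, all letters $(d,d')$ and all $k$. The maps $P_d$ and $P_{d'}$ provide retractions in both directions along each edge. Let $Y^*$ be the amalgam with root $Y=Y_1$. It is also the inverse limit over all finite subtrees, so $\Phi$ acts on it by left multiplication. The retraction onto $Y$ is a descent, because all $P_d$ are descents.

The identifications match tips with tips. Let $A^*$ be the set of all tips of all copies. The copies containing a given $b\in A^*$ form a subtree; write $b=(v,y)$ with $v$ nearest the root. For a variant $\rho$ of $\pi$, define
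\[
\rho^*(b)=\begin{cases}(1,\rho y)&\text{if }v=1,\\
(v,\rho_{d'}y)&\text{if the reduced word $v$ ends in }(d,d').\end{cases}
\]
In the second case $y$ is outside the range of $\iota_{d'}$, so $P_{d'}y=P_{d'}\rho_{d'}y$. Therefore $\pi^*$ is null, and $(Y^*,A^*,\pi^*)$ is an extension of $Y$. Each $g\in\mathcal G$ permutes the letters and so acts on $\Phi$. The map $(v,y)\mapsto(g(v),gy)$ respects the identifications and retractions, and commutes with $\pi^*$ at all new tips. Thus $g$ extends to $Y^*$.

We claim that for every letter $\varepsilon=(d,d')$,
\begin{equation}\label{shift}
\varepsilon\,\rho_{d'}^*(b)=\rho_d^*(\varepsilon b)
\end{equation}
for all $b\in A^*$, except possibly $b=(1,\iota_{d'}(a^*))$ when the sockets are of the first kind.

Suppose first that $b$ lies in both $Y_1$ and $Y_{\varepsilon^{-1}}$. Then $b=(1,\iota_{d'}(k))$ and $\varepsilon b=(1,\iota_d(k))$ for a tip $k$ of $K$. If $k\ne a^*$, both sides of \eqref{shift} equal $(1,\iota_d(\pi k))$.

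Otherwise, if $v$ is the nearest vertex for $b$, then $\varepsilon v$ is the nearest vertex for $\varepsilon b$. Both sides of \eqref{shift} are then computed with the same variant. For $v=1$ it is $\rho_{d'}$, for $v=\varepsilon^{-1}$ it is $\rho_d$, and in all other cases $v$ and $\varepsilon v$ end in the same letter. This proves the claim.

It follows that $\Phi$ acts by symmetries. Letters of the first kind with $\rho_d=\rho_{d'}=\pi$ give (a) in $Y^*$, and letters of the second kind with $\rho_d=\pi$ give (b).

Finally, let $R$ be the set of outer points of $Y^*$ which lie in no $Y_v$, and put $Y'=(Y^*)^R$. By Lemma~\ref{completion}, $Y'$ is an extension of $Y$, the symmetries above pass to $Y'$, and (a) and (b) persist. Every outer point of $Y_1$ is a tip or is served in $Y'$. Applying $\Phi$, the same holds for every $Y_v$. Lemma~\ref{completion} covers the remaining outer points, so $Y'$ is complete.
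\end{proof}

\subsection{The counterexample}

\begin{thm}\label{negative}
There is a non-reconstructible, locally connected, path-connected continuum $X$ with $w(X)=|X|=2^{\cont}$.
\end{thm}

\begin{proof}
Take $\theta=2^{\cont}$. For $\alpha<\omega_1$ we construct complete marked stars $Y_\alpha$, forming a coherent chain of extensions, and sets $\mathcal G_\alpha$ of symmetries. All of these have size at most $\theta$. Start with $Y_0=\cone(C)$ and $\mathcal G_0=\emptyset$.

Obtain $Y_{\alpha+1}$ by applying Lemma~\ref{inner} and then Lemma~\ref{symmetries}. Let $\mathcal G_{\alpha+1}$ consist of an extension of each member of $\mathcal G_\alpha$, together with one symmetry for each instance of Lemma~\ref{symmetries}(a) and (b).

At a limit $\alpha\le\omega_1$, let $Y_\alpha^-$ be the inverse limit of the earlier stars, marked by the union of their null functions. This union is null, since a real function which factors through $Y_\beta$ separates only tips of $Y_\beta$ from their images. Thus $Y_\alpha^-$ is an extension of every earlier star, and the chosen symmetries extend to it. If $\alpha<\omega_1$, then $|Y_\alpha^-|\le\theta$, and we put $Y_\alpha=(Y_\alpha^-)^R$, where $R$ is the set of outer points in no earlier star. By Lemma~\ref{completion}, $Y_\alpha$ is a complete extension of every earlier star, and the chosen symmetries extend to it. These extensions form $\mathcal G_\alpha$.

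Let $(Y,A,\pi)$ be the marked star $Y^-_{\omega_1}$. If $(y_\alpha)$ is a thread and $y_\alpha\ne y_\beta$ with $\alpha<\beta$, then $\norm{y_\alpha}<\norm{y_\beta}$. There is no strictly increasing $\omega_1$-sequence of reals, so every thread is eventually constant. Hence $Y=\bigcup_{\alpha<\omega_1}Y_\alpha$ and $|Y|\le\theta$.

Let $G$ be the set of tips which are good in some $Y_\alpha$. By Lemma~\ref{inner}, $\pi(G)=Y\setminus A$. Any two members of $G$ are good in a common $Y_\alpha$, and the changes made by any variant of $\pi$ take place within some $Y_\alpha$. The symmetries chosen at the next step extend to $Y$, and they commute with $\pi$ at all later tips. So both conditions of Lemma~\ref{criterion} hold, and $X=Y/\pi$ is not reconstructible.

As a continuous image of a star, $X$ is locally connected and path-connected. Finally, Theorem~\ref{positive} and \cite[3.1.21]{Eng} give $2^{\cont}\le w(X)\le|X|\le\theta=2^{\cont}$.
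\end{proof}

\section{Examples and questions}\label{sec:examples}

\subsection{Reconstructible continua}
By Theorem~\ref{betti}, every continuum with $b_1(X)<\cont$ is reconstructible, whatever its weight. This includes all contractible continua and all continua that are inverse limits of trees. It also gives a common proof for the ordered continua and the cones treated in \cite[\S5]{GPS}.

Theorem~\ref{positive} applies to every locally connected continuum which is separable, since such a space has weight at most $\cont$. It also applies to those which are first countable, sequential or Corson compact, since these have countable tightness.

\subsection{Non-reconstructible continua}
No compact subspace can prevent a locally connected continuum from being non-reconstructible.

\begin{cor}
Every compact Hausdorff space embeds in a non-reconstructible locally connected continuum.
\end{cor}

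\begin{proof}
Embed the space in $I^\kappa$ with $\kappa\ge\cont$. Repeat the construction of Theorem~\ref{negative} with $\theta=2^\kappa$ and $Y_0=\cone(I^\kappa)^R$, where $R=I^\kappa$. No point of $R$ is a tip, so the quotient map is injective on $R$.
\end{proof}

Our example contains the cube $I^{\cont}$ and has uncountable cellularity. We do not know whether these features can be avoided.

\begin{quest}
Is every finite-dimensional locally connected continuum reconstructible? Is every locally connected continuum with the countable chain condition reconstructible?
\end{quest}

\begin{quest}
Is every homogeneous continuum reconstructible?
\end{quest}

\end{document}
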